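\documentclass{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hsym}{H_{\mathrm{sym}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\title{Scaling laws and sharp energy asymptotics for\\ epitaxially strained films with dislocations}
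\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a variational model for an epitaxial film that relaxes its misfit by forming islands and dislocations. The scaling of the least energy in excess of that of the bare substrate is determined for all values of surface tension, volume, misfit, lattice spacing and core radius, for general sets of Burgers vectors, and in both two and three dimensions. In two dimensions we also find the sharp constant for large dislocated islands: to leading order the problem becomes that of a sessile drop with an explicit contact angle. This strengthens a scaling law of Abel, Ginster and Zwicknagl. The lower bounds combine Airy stress functions with a two-stage ball construction.
\end{abstract}

\section{Introduction}
A crystalline film grown on a rigid substrate with a different lattice spacing is strained. It can lower its elastic energy by gathering into islands, which costs surface energy, or by creating dislocations, which have an energy of their own. Fonseca, Fusco, Leoni and Morini \cite{FFLM} proposed a model containing both mechanisms. Abel, Ginster and Zwicknagl \cite{AGZ} found the scaling of its infimal energy in two dimensions, for one horizontal Burgers vector and sufficiently small cores. We remove these restrictions and, for large dislocated islands in two dimensions, replace the scaling law by an asymptotic equality. The results come first; the model and earlier work are discussed in Section~\ref{sec:model}.

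\subsection{Main results}
Let $n\in\{1,2\}$ be the dimension of the substrate, and write points as $(x,y)\in\R^n\times\R$. The parameters are the surface tension $\gamma$, the volume $d$, the misfit $e_0$, the lattice spacing $b$ and the core radius $r_0$, all positive, and a nucleation constant $c_0\ge0$. The elastic energy density $W$ is continuous and satisfies
\begin{equation}\label{eq:W}
c_1|\Hsym|^2\le W(H)\le c_1^{-1}|\Hsym|^2 .
\end{equation}
We fix a nonnegative $J_1\in C_c^\infty(B_1)$ with integral one and set $J_{r_0}=r_0^{-n-1}J_1(\cdot/r_0)$. We also fix a finite set $S$ of normalized Burgers vectors. For $n=1$ it is a subset of a lattice in $\R^2$ and contains some $\xi$ with $\xi_1>0$. For $n=2$ it is a subset of $\Z^3$ whose horizontal parts $(\xi_1,\xi_2)$ span $\R^2$.

The class $\calA$ of admissible configurations consists of the following triples $(h,H,\sigma)$.
\begin{itemize}
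\item The profile $h:[0,1]^n\to[0,\infty)$ is Lipschitz, vanishes on the boundary, and has integral $d$. The film is $\Omega_h=\{(x,y):x\in(0,1)^n,\ 0<y<h(x)\}$.
\item If $n=1$, then $\sigma=b\sum_{i=1}^k\xi^i\delta_{p_i}$ with $\xi^i\in S$ and $B_{r_0}(p_i)\subset\Omega_h$. The points need not be distinct, and $\calN(\sigma):=k$.

If $n=2$, then $\sigma=b\sum_{i=1}^k\xi^i\otimes t_i\,\mathcal H^1|_{\Gamma_i}$, where $\xi^i\in S$ and the $\Gamma_i\subset\{y\ge r_0\}$ are closed Lipschitz curves with unit tangents $t_i$, counted with multiplicity. Here $\calN(\sigma)$ is their total length in the $r_0$-neighbourhood of $\Omega_h$.
\item The strain $H\in L^2(\Omega_h;\R^{(n+1)\times(n+1)})$ satisfies $\curl H=\sigma*J_{r_0}$ row-wise in $\Omega_h$, and $H\bfe_j=e_0\bfe_j$ for $j\le n$ on the interface $\{y=0,\ h>0\}$.
\end{itemize}
The energy is
\begin{equation}\label{eq:F}
\calF(h,H,\sigma)=\gamma\int_{(0,1)^n}\sqrt{1+|\nabla h|^2}\dd x+\int_{\Omega_h}W(H)+c_0b^2\calN(\sigma).
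\end{equation}
Throughout we assume
\begin{equation}\label{eq:hyp}
c_0\ge1,\qquad\text{or else}\qquad n=1\ \text{ and }\ \xi_1>0\text{ for all }\xi\in S .
\end{equation}
The setting of \cite{AGZ} is $n=1$, $S=\{(1,0)\}$, $c_0=1$. For this $S$, condition \eqref{eq:hyp} allows every $c_0\ge0$. Define
\[
\tau=e_0b\Big(c_0+\log\Big(1+\frac b{e_0r_0}\Big)\Big)+e_0^2r_0,\qquad \hat\gamma=\min\{\gamma,\sqrt{\gamma\tau}\}.
\]

\begin{Thm}[Scaling law]\label{thm:scaling}
There is $c_s>0$, depending only on $c_1$, $J_1$ and $S$, such that for all $\gamma,d,e_0,b,r_0>0$ and all $c_0$ as in \eqref{eq:hyp},
\[
c_s^{-1}s\le\inf_\calA\calF-\gamma\le c_s\,s,
\]
where
\[
s=\gamma\min\{d,d^2\}+\min\Big\{e_0^2d,\ \big(e_0^2(\gamma d)^{n+1}\big)^{\frac1{n+2}},\ \big(\tau(\hat\gamma d)^n\big)^{\frac1{n+1}}\Big\}.
\]
\end{Thm}
\begin{proof}
The upper bound is part of Corollary~\ref{cor:ub}, and the lower bound is proved in Section~\ref{sec:lb1}.
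\end{proof}

The second entry of the last minimum is at most $e_0^2d+\gamma(1+d)$. If $\tau\le\gamma$, then $(\tau(\gamma d)^n)^{1/(n+1)}\le\gamma(1+d)$. Adding $\gamma$ therefore gives, for all parameters,
\begin{equation}\label{eq:total}
\inf_\calA\calF\sim\gamma(1+d)+
\begin{cases}
\min\{(\gamma e_0d)^{2/3},\ (\gamma\tau d)^{1/2}\},&n=1,\\
\min\{e_0^{1/2}(\gamma d)^{3/4},\ \tau^{1/3}(\gamma d)^{2/3}\},&n=2.
\end{cases}
\end{equation}
For $S=\{(1,0)\}$, $c_0=1$, $r_0\le1$ and $b/e_0\ge64^4r_0$, the first line is \cite[Theorem 1.1]{AGZ}. For large cores the new term $e_0^2r_0$ takes over. Theorem~\ref{thm:scaling} is finer than \eqref{eq:total} even in the range of \cite{AGZ}. It detects the wetting regime $e_0^2d$ and a regime of shallow dislocated islands, with energy $\gamma^{1/4}\tau^{3/4}d^{1/2}$ for $n=1$. In \eqref{eq:total} both are hidden by the term $\gamma(1+d)$.

For the second result let $n=1$ and let $W$ be a quadratic form. Let $\Psi(\xi)$ be the prelogarithmic energy factor of a dislocation with Burgers vector $\xi$, recalled in Section~\ref{sec:ub}. Let $\langle S\rangle$ be the set of finite sums of elements of $S$, including $0$. Put
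\[
K=\min_{\xi\in\langle S\rangle,\ \xi_1>0}\frac{\Psi(\xi)}{\xi_1},\qquad \Lambda=\log\frac b{e_0r_0},\qquad\tau_*=Ke_0b\Lambda .
\]
The minimum is attained and positive because $\Psi$ is positive definite and $\langle S\rangle$ is discrete. For $S=\{(1,0)\}$ and isotropic $W$ with Lam\'e constants $\lambda_0,\mu_0$, the classical formula for $\Psi$ gives $K=\frac{\mu_0(\lambda_0+\mu_0)}{2\pi(\lambda_0+2\mu_0)}$. Consider the capillary energy
\[
\calG(h)=\gamma\int_0^1\big(\sqrt{1+|h'|^2}-1\big)\dd x+\tau_*|\{h>0\}|,
\]
and let $m_*$ be its infimum over admissible profiles. Finally set
\[
d_*=\frac{\tau_*^2}{e_0^4}\max\big\{\tau_*/\gamma,\ (\gamma/\tau_*)^{1/2}\big\}.
\]

\begin{Thm}[Sharp asymptotics]\label{thm:sharp}
Let $n=1$ and let $W$ be quadratic. For every $\eps\in(0,1)$ there is $C_\eps$, depending only on $\eps,W,J_1,S,c_0$, such that $\Lambda\ge C_\eps$ and $d\ge C_\eps d_*$ imply
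\[
(1-\eps)m_*\le\inf_\calA\calF-\gamma\le(1+\eps)m_* .
\]
Moreover, for each $(h,H,\sigma)\in\calA$ with $\calF(h,H,\sigma)-\gamma\le2m_*$ there is an admissible profile $\tilde h$ with
\[
\|h-\tilde h\|_{L^1}\le\eps d\qquad\text{and}\qquad\calG(\tilde h)\le\calF(h,H,\sigma)-\gamma+\eps m_*.
\]
\end{Thm}
\begin{proof}
See Corollary~\ref{cor:ub} and Section~\ref{sec:lb2}.
\end{proof}

For fixed $c_0$ and large $\Lambda$, the condition $d\gg d_*$ says precisely that the third entry of the last minimum in $s$ is much smaller than the other two. Thus Theorem~\ref{thm:sharp} covers the whole dislocation-dominated regime as $\Lambda\to\infty$. We do not obtain the sharp constant for $d\lesssim d_*$ or for $n=2$.

\subsection{The model}\label{sec:model}
Without dislocations, scaling laws were proved by Goldman and Zwicknagl \cite{GZ}. Bella, Goldman and Zwicknagl \cite{BGZ} treated small-slope and large-slope approximations of the surface energy, in two and three dimensions. For interfaces without a free surface, the van der Merwe scaling $e_0|\log e_0|$ was recently proved by Corica and Spadaro \cite{CS} in a planar nonlinear model, building on \cite{LL}. A linearized higher-dimensional version, obtained by slicing, was announced in \cite{Sem}. Finer results exist for models in which dislocations are confined to the interface \cite{FPS,DPS}.

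\medskip\noindent{\bf Surface and elastic energy.} We write $\calF-\gamma=\gamma\Sigma+\calE$, where
\[
\Sigma=\Sigma(h)=\int\big(\sqrt{1+|\nabla h|^2}-1\big)\dd x,\qquad\calE=\int_{\Omega_h}W(H)+c_0b^2\calN(\sigma).
\]
The interface condition is meant in the sense of tangential traces. Equivalently, if $H$ is extended by $e_0\sum_{j\le n}\bfe_j\otimes\bfe_j$ to $\{y<0\}$, then $\curl H=\sigma*J_{r_0}$ holds in
\[
\hat\Omega_h=\{(x,y):x\in(0,1)^n,\ y<h(x)\}.
\]
We always use this extension. In the plane, $\curl H=\partial_xH\bfe_2-\partial_yH\bfe_1$.

\medskip\noindent{\bf Dislocations and nucleation energy.} Neither separation nor regularity of the dislocations is assumed. For $n=2$, lines may end on the free surface, since the loops may be closed outside the film. Hypothesis \eqref{eq:hyp} excludes dipoles that are free of charge, and we make no claim about that case. We fix $\kappa\in(0,\frac12)$ with $\supp J_1\subset B_{1-\kappa}$, so that $\curl H=0$ in $\{y<\kappa r_0\}$.

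\subsection{Presence of dislocations and shape of islands}
Let $n=1$, and fix a profile that is concave on its support, with width $L$ and height $t$. Propositions~\ref{prop:ub} and~\ref{prop:lb} show that the infimum of $\calE$ is of order $L\min\{e_0^2t,e_0^2L,\tau\}$. Without dislocations it is of order $e_0^2L\min\{t,L\}$, as one sees by letting $c_0\to\infty$ in Proposition~\ref{prop:lb}. Hence dislocations lower the order of the energy exactly when $\min\{t,L\}\gg\tau/e_0^2$. This proves the criterion suggested in \cite[Section 1.3]{AGZ} by a comparison of constructions.

The capillary problem has the classical solution. Define $\vartheta\in(0,\frac\pi2]$ and $\omega>0$ by
\[
\cos\vartheta=(1-\tau_*/\gamma)_+,\qquad\omega=\vartheta-\sin\vartheta\cos\vartheta+2(\tau_*/\gamma-1)_+ .
\]
Then
\begin{equation}\label{eq:drop}
m_*=2\gamma\sqrt{\omega d}\qquad\text{whenever}\qquad2\sqrt{d/\omega}\,\sin\vartheta\le1 .
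\end{equation}
Indeed, after rearrangement and translation we may assume $\{h>0\}=(-l,l)$. With $R=l/\sin\vartheta$, integrating $\sqrt{1+|h'|^2}\ge\sqrt{1-x^2/R^2}-xh'/R$ over $(-l,l)$ gives
\[
\calG(h)\ge\gamma(d/R+\omega R)\ge2\gamma\sqrt{\omega d}.
\]
Equality is approached by Lipschitz approximations of a circular cap of radius $\sqrt{d/\omega}$ and contact angle $\vartheta$, placed on vertical walls if $\tau_*>\gamma$.

In particular, suppose that $\Lambda\to\infty$ and $\gamma(1+d)\ll(\gamma\tau_*d)^{1/2}\ll(\gamma e_0d)^{2/3}$. This is the regime in which the logarithmic term of \cite{AGZ} dominates. Then $\tau_*\gg\gamma(1+d)$ and $d\gg d_*$, so
\[
\inf_\calA\calF=(1+o(1))\Big(8K\gamma e_0b\,d\log\frac b{e_0r_0}\Big)^{1/2}.
\]

\subsection{Heuristics of the proof}
An island of width $L$ has $\Sigma\sim\min\{d/L,\,d^2/L^{n+2}\}$. Leaving it unrelaxed costs $e_0^2d$, and relaxing it elastically costs $e_0^2L^{n+1}$. An array of dislocations with spacing of order $b/e_0$ costs $\tau L^n$. Optimizing in $L$ gives $s$. To reach the constant $K$, we place the array at a height comparable to its spacing, so that each dislocation has its bulk self-energy.

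For the lower bound we use squares inscribed in the film, as in \cite{BGZ,AGZ}. We organize them by the largest $1$-Lipschitz function $g$ below $h$, and prove
\[
\calE\gtrsim\int\min\{e_0^2g,\tau\}\dd x .
\]
Testing with Airy stress functions shows that a square of small elastic energy must contain a net Burgers vector that compensates the misfit. A ball construction then bounds the cost of this Burgers vector from below. The ball construction goes back to \cite{Je,Sa}, and its discrete form for edge dislocations to \cite{DGP}. The strategy of first removing neutral clusters and then expanding a second time is due to Ginster \cite{Gi}. Lemma~\ref{lem:balls} is a localized, quantitative variant of his lower bound. The case $n=2$ is reduced to $n=1$ by slicing.

Unless stated otherwise, $c,C>0$ depend only on $c_1,J_1,S$. In statements involving $\tau_*$ they may also depend on $W$ and $c_0$. By \eqref{eq:W}, we may take $W(H)=|\Hsym|^2$ in the proof of Theorem~\ref{thm:scaling}. We often use that $\tau\ge e_0b\log2$.

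\section{Upper Bound}\label{sec:ub}
We recall the following facts from \cite[Section 4, in particular Corollary 6]{GLP}; see also \cite[Section 2.1]{Gi}. Let $W(H)=\frac12\mathbb CH:H$ on $\R^{2\times2}$ satisfy \eqref{eq:W}. For $\beta\in\R^2$, the system $\curl Z=\beta\delta_0$, $\operatorname{div}\mathbb CZ=0$ has a $(-1)$-homogeneous solution $Z_\beta$, linear in $\beta$ and smooth away from $0$. The quadratic form
\[
\Psi(\beta)=\int_{\partial B_1}W(Z_\beta)\dd\mathcal H^1
\]
is positive definite. There is a constant $C_W$ such that, if $\log(R/r)\ge C_W$, every curl-free $H\in L^2(B_R\setminus \overline B_r)$ with circulation $\beta$ satisfies
\begin{equation}\label{eq:fat}
\int_{B_R\setminus B_r}W(H)\ge\big(\log(R/r)-C_W\big)\Psi(\beta).
\end{equation}

The building block is a planar array, in which the cores may overlap.

\begin{Lemma}\label{lem:array}
Let $\beta\in\R^2$, $a>0$, $w=a\lceil r_0/a\rceil$ and $D=\{p \in \R^2:r_0<|p|<a/2\}$. Let $I\subset I'$ be bounded open intervals. There are $k\le|I|/a$ points $p_i$, at mutual distance at least $a$ and with $B_{r_0}(p_i)\subset I\times(0,4w)$, and a field $V\in L^\infty(\R^2;\R^{2\times2})$ such that
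\begin{itemize}
\item[(i)] $\curl V=\beta\sum_iJ_{r_0}(\cdot-p_i)$ in $\R^2$;
\item[(ii)] $V=0$ in $\{y<0\}$ and $V=-a^{-1}\beta\otimes\bfe_1$ in $I\times(4w,\infty)$;
\item[(iii)] $\displaystyle\int_{I'\times(0,4w)}\Big|V-\sum_i(Z_\beta\one_D)(\cdot-p_i)\Big|^2\le C|\beta|^2|I'|\,\frac w{a^2}$.
\end{itemize}
\end{Lemma}
\begin{proof}
{\it Step 1: Smeared dislocations.} Let $\Pi=(-2w,2w)^2$, and take $p_i=(ia,2w)$ for those $i\in\Z$ with $(ia-2w,ia+2w)\subset I$. There are at most $|I|/a$ of them. Set
\[
\chi(y)=\min\Big\{1,\frac{y_+}{4w}\Big\},\qquad f=\frac1{4w}\sum_i\one_{(ia-2w,ia+2w)},\qquad u(x)=\int_{-\infty}^x\Big(\frac{\one_I}a-f\Big).
\]
Since $w/a$ is an integer, $0\le f\le\one_I/a$ almost everywhere, and $f=\one_I/a$ outside the $4w$-neighbourhood of $\partial I$. Hence $0\le u\le8w/a$. The field
\[
V'=-\beta\otimes\big(\chi(y)\one_I(x)/a,\ \chi'(y)u(x)\big)
\]
satisfies (ii), $|V'|\le3|\beta|/a$, and $\curl V'=\beta f\chi'=\beta|\Pi|^{-1}\sum_i\one_{p_i+\Pi}$.

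{\it Step 2: Concentration into the cores.} Let $\eta\in C_c^\infty(B_w)$ be a standard cut-off function equal to $1$ on $B_{w/2}$, and let $G^1=(\eta Z_\beta)*J_{r_0}$. The function
\[
\rho=\beta J_{r_0}-\beta|\Pi|^{-1}\one_\Pi-\curl G^1
\]
vanishes outside $\Pi$, has mean zero, and is bounded by $C|\beta|/w^2$. Let $\bar\rho(y)$ be its average over $x\in(-2w,2w)$. Let $G^2$ vanish outside $\Pi$, and in $\Pi$ have the columns
\[
-\int_{-2w}^y\bar\rho(y')\dd y'\qquad\text{and}\qquad\int_{-2w}^x\big(\rho(x',y)-\bar\rho(y)\big)\dd x'.
\]
Then $\curl G^2=\rho$ in $\R^2$ and $|G^2|\le C|\beta|/w$. With $G=G^1+G^2$, the field $V=V'+\sum_iG(\cdot-p_i)$ satisfies (i) and (ii).

{\it Step 3: Energy.} We have $|G|\le C|\beta|/\max\{|p|,r_0\}$. If $r_0\ge a/8$, then $w\le9r_0$. If $r_0<a/8$, then $w=a$ and $|G^1-Z_\beta|\le C|\beta|r_0/|p|^2$ for $2r_0<|p|<a/4$. In both cases $\|G-Z_\beta\one_D\|_{L^2}\le C|\beta|$. Almost every point lies in at most $4w/a$ of the squares $p_i+\Pi$. Together with the bound on $V'$, this gives (iii).
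\end{proof}

\begin{Prop}\label{prop:ub}
Let $h$ be an admissible profile that vanishes outside a cube of side $L$. If $n=1$, assume that its superlevel sets are intervals. Then
\[
\inf_{H,\sigma}\calE\le C\min\{e_0^2d,\ e_0^2L^{n+1},\ \tau L^n\}.
\]
If $n=1$, $W$ is quadratic and $\Lambda\ge C$, then also $\inf_{H,\sigma}\calE\le(1+C\Lambda^{-1/2})\tau_*L$.
\end{Prop}
\begin{proof}
Translate the cube to $(0,L)^n$. The first two bounds are obtained with $\sigma=0$, taking for $H$ the gradient of $e_0(x,0)$ and of $e_0(1-y/L)_+(x,0)$, respectively.

{\it Step 1: Dislocations for $n=1$.} Fix $\xi\in\langle S\rangle$ with $\xi_1>0$. Apply Lemma~\ref{lem:array} with $\beta=b\xi$, $a=b\xi_1/e_0$, $I=\{h>4w\}$ and $I'=(0,L)$. At each $p_i$ place dislocations from $S$ whose vectors sum to $\xi$, and set
\[
H=\begin{pmatrix}e_0&e_0\xi_2/\xi_1\\0&0\end{pmatrix}+V .
\]
This configuration is admissible, and $H$ is skew-symmetric in $\Omega_h\cap\{y>4w\}$. The sets $p_i+D$ are disjoint, so (iii) gives
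\[
\Big(\int_{\Omega_h}W(H)\Big)^{1/2}\le\Big(Le_0b\,\frac{\Psi(\xi)}{\xi_1}\log_+\frac a{2r_0}\Big)^{1/2}+C\big(Le_0^2w\big)^{1/2}.
\]
Moreover $w\le a+r_0$ and $c_0b^2\calN(\sigma)\le Cc_0e_0bL$. Hence $\calE\le C\tau L$. Choosing $\xi$ optimal in the definition of $K$ gives the last assertion.

{\it Step 2: Dislocations for $n=2$.} Choose $\xi^1,\xi^2\in S$ with independent horizontal parts, and let $\nu^1,\nu^2\in\R^2$ be the basis dual to these parts. For $j=1,2$ apply Lemma~\ref{lem:array} with $\beta=\bfe_1$, $a=b/(e_0|\nu^j|)$ and $I=I'=(-2L,2L)$. As planar mollifier use the integral of $J_1$ along the horizontal direction orthogonal to $\nu^j$.

Regard the first row of $V$ as a field $v^j$ on $\R^3$ that is tangent to the plane spanned by $(\nu^j,0)$ and $\bfe_3$, and constant in the normal direction. Its curl is the mollification of a family of straight horizontal lines, which we close far from the film. Above height $4w$, the field $v^j$ equals $-(e_0/b)(\nu^j,0)$ in the film. Set
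\[
H=H^0+b\sum_{j=1}^2\xi^j\otimes v^j,
\]
where $H^0$ has the columns $e_0\bfe_1$, $e_0\bfe_2$ and $(e_0\sum_j\xi_3^j\nu^j,0)$. Then $H$ is admissible, and skew-symmetric above both arrays. By (iii) its elastic energy is at most $C\tau L^2$. There are at most $CLe_0/b$ lines, and there are none unless $r_0\le L$. Hence $\calN(\sigma)\le CL^2e_0/b$.
\end{proof}

\begin{Cor}\label{cor:ub}
The upper bounds in Theorems~\ref{thm:scaling} and~\ref{thm:sharp} hold.
\end{Cor}
\begin{proof}
For $L\le1$, the tent or pyramid of volume $d$ over $(0,L)^n$ satisfies
\begin{equation}\label{eq:pyr}
\Sigma\le C\min\{d/L,\ d^2/L^{n+2}\}.
\end{equation}
Combine this with the three bounds of Proposition~\ref{prop:ub}, choosing $L=\min\{1,L_0\}$ with
\[
L_0=1,\qquad L_0=(\gamma d/e_0^2)^{1/(n+2)},\qquad L_0=(\hat\gamma d/\tau)^{1/(n+1)},
\]
respectively. In each case $\calE$ is at most $C$ times the corresponding entry of the last minimum in $s$. The same holds for $\gamma\Sigma$ if $L_0<1$, while $\Sigma\le C\min\{d,d^2\}$ if $L_0\ge1$.

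For Theorem~\ref{thm:sharp}, symmetric decreasing rearrangement does not increase $\calG$. Apply the last assertion of Proposition~\ref{prop:ub} to a rearranged minimizing sequence, with $L=|\{h>0\}|$.
\end{proof}

\section{Lower Bound}
\subsection{Preliminaries}
We work with a class of planar fields that also contains slices of three-dimensional configurations.

\begin{Def}\label{def:planar}
A \emph{planar film} consists of a Lipschitz function $h:[0,1]\to[0,\infty)$ with $h(0)=h(1)=0$, a field $H\in L^2(\Omega_h;\R^{2\times2})$ extended by $e_0\bfe_1\otimes\bfe_1$, and points $p_1,\dots,p_k\in\R^2$, such that $\mu=\curl H$ satisfies in $\hat\Omega_h$:
\begin{itemize}
\item[(P1)] $\mu=0$ in $\{y<\kappa r_0\}$, and $|\mu|\le Cbr_0^{-2}\sum_i\one_{B_{2r_0}(p_i)}$;
\item[(P2)] $\mu(B):=\int_B\mu\in b\langle S\rangle$ for every closed disc $B\subset\hat\Omega_h$ whose boundary misses $\bigcup_iB_{2r_0}(p_i)$.
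\end{itemize}
\end{Def}
Admissible configurations with $n=1$ are planar films. We write $Q_\ell=Q_\ell(x_0)=(x_0-\ell,x_0+\ell)\times(-\ell,\ell)$. For such a square $Q\subset\hat\Omega_h$ we set
\[
E(Q)=\int_{Q\cap\{y>0\}}W(H),\qquad N(Q)=\#\{i:p_i\in Q\}.
\]
Since $\langle S\rangle$ lies in a lattice,
\begin{equation}\label{eq:lattice}
\Psi(\xi)\ge c|\xi|^2\ge c'|\xi|\qquad\text{for all }\xi\in\langle S\rangle .
\end{equation}

For $\varphi\in C_c^2$ and $\zeta=\nabla^\perp\varphi:=(-\partial_y\varphi,\partial_x\varphi)$, integration by parts gives
\begin{equation}\label{eq:airy}
\int\zeta\cdot\curl H=-\int\big(\varphi_{yy}H_{11}-\varphi_{xy}(H_{12}+H_{21})+\varphi_{xx}H_{22}\big).
\end{equation}
Only $\Hsym$ appears on the right. This has two consequences. First, evaluating the integral over $\{y<0\}$ yields, for $\varphi\in C_c^2(Q)$,
\begin{equation}\label{eq:dual}
\Big|\int\zeta\cdot\mu-e_0\int\zeta_1(x,0)\dd x\Big|\le C\|\nabla\zeta\|_{L^2}E(Q)^{1/2}.
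\end{equation}
Second, let $B$ be a disc, let $qB$ be its concentric dilate by $q>1$, and suppose that $\curl H\in L^1(qB)$ vanishes outside $B$. Taking $\varphi$ affine on $B$ and supported in $qB$ gives
\begin{equation}\label{eq:thin}
\Big|\int_B\curl H\Big|^2\le C_q\int_{qB\setminus B}W(H).
\end{equation}

Fix $\varphi_0\in C_c^\infty((-\frac12,\frac12)^2)$ with $\int\partial_y\varphi_0(x,0)\dd x<0$. By \eqref{eq:lattice}, we can take it so small that $\nabla^\perp\varphi_0\cdot\xi\le\Psi(\xi)$ for all $\xi\in\langle S\rangle$. On $Q_\ell(0)$ we use the rescaled function $\ell\varphi_0(\cdot/\ell)$, and similarly on translates.

\begin{Lemma}\label{lem:basic}
Consider a planar film and $Q_\ell\subset\hat\Omega_h$.
\begin{itemize}
\item[(a)] $E(Q_\ell)\ge ce_0^2\ell\min\{\ell,r_0\}$.
\item[(b)] If $\ell\ge4r_0$, then $e_0\ell\le C\big(E(Q_\ell)^{1/2}+bN(Q_\ell)\big)$.
\item[(c)] Suppose that the film is an admissible configuration and that $\xi_1>0$ for all $\xi\in S$. Then, for some $\theta=\theta(S)\in(0,1)$,
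\[
bN(Q_{\theta\ell})\le C\big(E(Q_\ell)^{1/2}+e_0\ell\big).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Part (b) follows from \eqref{eq:dual} with the rescaled $\varphi_0$, and (P1).

For (a), let $t=\min\{\ell,\kappa r_0\}$. The square $Q_\ell$ contains $\lfloor\ell/t\rfloor$ disjoint squares $Q_t(x')$, on which $\mu=0$. By \eqref{eq:dual}, each carries energy at least $ce_0^2t^2$.

For (c), choose $M\ge2$ with $M\xi_1\ge1+4|\xi_2|$ for all $\xi\in S$, and let $\theta=1/(8M)$. Let
\[
\varphi=(1-4x^2-My)_+^3\,\eta(y),
\]
where $\eta$ is smooth, $\eta=1$ for $y\ge0$, and $\eta=0$ for $y\le-1/M$. Then $\varphi\in C_c^2(Q_1(0))$. For $y\ge0$ and $\xi\in S$,
\[
\nabla^\perp\varphi\cdot\xi\ge3(1-4x^2-My)_+^2\ge\tfrac34\one_{Q_{2\theta}(0)}.
\]
If $\theta\ell\le r_0$, then $N(Q_{\theta\ell})=0$. Otherwise $B_{r_0}(p_i)\subset Q_{2\theta\ell}$ for all $p_i\in Q_{\theta\ell}$, and \eqref{eq:dual} with the rescaled $\varphi$ proves the claim.
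\end{proof}

Next we recall the discrete ball construction. Two intersecting closed discs lie in a disc whose radius is the sum of their radii. By iterating this, any finite family of closed discs can be \emph{merged} into a disjoint family with the same total radius. Given a disjoint family $\calB_0$ and $q>1$, let $\calB_{j+1}$ be obtained by merging $\{qB:B\in\calB_j\}$, and let $U_j$ be the union of the discs in $\calB_j$.

For $i<j$, call $B\in\calB_i$ \emph{free until $j$} if the disc of $\calB_j$ containing it contains no other member of $\calB_i$. That disc is then $q^{j-i}B$. The annuli $q^{j-i}B\setminus B$ of such discs are disjoint subsets of $U_j\setminus U_i$. At most $2(\#\calB_i-\#\calB_j)$ discs of $\calB_i$ are not free until $j$.

\begin{Lemma}\label{lem:balls}
Let $W$ be quadratic, $\eps\in(0,1]$ and $M\ge2$. There are $\Lambda_0$ and $M'$ with the following property. Let $\Lambda\ge\Lambda_0$ and $\ell\ge b/e_0$. Consider a planar film and $Q=Q_\ell\subset\hat\Omega_h$ with
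\[
E(Q)+b^2N(Q)\le Mb^2\Lambda^2 .
\]
Let $\zeta\in C_c^1(Q_{(1-1/M)\ell};\R^2)$ satisfy $|\zeta|+\ell|\nabla\zeta|\le M$, and $\zeta(p)\cdot\xi\le\Psi(\xi)$ for all $p$ and all $\xi\in\langle S\rangle$. Then
\[
\int\zeta\cdot\mu\le(1+\eps)\frac{E(Q)}{b\Lambda}+M'b .
\]
\end{Lemma}
\begin{proof}
Fix a small $\delta>0$, depending only on $\eps$, and let $T=C_W/\delta$. In this proof constants may depend on $\eps$ and $M$, and $\Lambda$ is large compared with all of them. Write $N=N(Q)$ and $E'=E(Q)+b^2$.

We start from the discs $\overline B_{2r_0}(p_i)$, $p_i\in Q$, and expand them by a total factor of at most $e^{(1-\delta)\Lambda}$. Thus every family below has total radius at most
\[
R:=2M\Lambda^2e^{(1-\delta)\Lambda}r_0=2M\Lambda^2e^{-\delta\Lambda}\,b/e_0 .
\]
In particular $R\Lambda^2/\ell$ and $e_0R/b$ are as small as we wish. Hence $\supp\zeta\subset Q_{\ell-7R}$. Taking the substrate into account, we also have
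\begin{equation}\label{eq:small}
\int_UW(H)\le E'\qquad\text{for all }U\subset Q\text{ with }|U|\le\pi R^2 .
\end{equation}
Let $Q'=Q_{\ell-4R}$. The discs $B_{2r_0}(p_i)$ with $p_i\notin Q$ do not meet $Q_{\ell-R}$, so they play no role.

{\it Step 1: Removal of neutral clusters.} Merge the initial discs into $\calB_0$, and perform $m_1=\lfloor\delta\Lambda\rfloor$ steps with $q=2$. By \eqref{eq:small} there is $j<m_1$ with
\[
\int_{Q\cap U_{j+1}\setminus U_j}W(H)\le\frac{3E'}{m_1},\qquad\#\calB_j-\#\calB_{j+1}\le\frac{3N}{m_1}.
\]
Consider the discs $B\in\calB_j$ that meet $Q'$. They satisfy $2B\subset Q_{\ell-R}$ and, by (P2), $\mu(B)\in b\langle S\rangle$. Call such a disc \emph{neutral} if it is free until $j+1$ and $\mu(B)=0$, and let $\calC_0$ be the family of the others. By \eqref{eq:thin}, a free disc with $\mu(B)\ne0$ has energy at least $cb^2$ in $2B\setminus B$. Therefore
\begin{equation}\label{eq:count}
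\#\calC_0\le\frac{6N}{m_1}+\frac{CE'}{b^2m_1}\le C_2\Lambda .
\end{equation}

If $B$ is neutral with radius $r$, then $H=\nabla u$ in $2B\setminus B$. The inequalities of Korn and Poincar\'e give an affine map $v$ with skew-symmetric gradient such that
\[
\int_{2B\setminus B}|\nabla(u-v)|^2+r^{-2}|u-v|^2\le C\int_{2B\setminus B}W(H).
\]
In $2B$, replace $H$ by $\nabla(v+\eta(u-v))$, where $\eta=0$ near $B$, $\eta=1$ near $\partial(2B)$, and $|\nabla\eta|\le C/r$. Do this for all neutral discs, and call the result $\tilde H$. In $Q'$, the function $\tilde\mu=\curl\tilde H$ is the restriction of $\mu$ to the discs of $\calC_0$. For $U$ as in \eqref{eq:small},
\begin{equation}\label{eq:small2}
\int_UW(\tilde H)\le E'+CE'/m_1\le(1+\delta)E' .
\end{equation}

{\it Step 2: A range of scales with few collisions.} Let $m_2=\lfloor(1-2\delta)\Lambda/T\rfloor$. Fix an integer $P$, independent of $\Lambda$, with $P\delta m_2\ge C_2\Lambda$. Starting from $\calC_0$, perform $m_2P$ steps with $q=e^{T/P}$. Denote the families by $\calC_j$ and their unions by $\tilde U_j$, and group the steps into $m_2$ consecutive blocks of length $P$.

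By \eqref{eq:count}, the number of discs drops by $P$ or more in at most $\delta m_2$ blocks. By \eqref{eq:small2}, there is therefore a block $\calC_i,\dots,\calC_{i+P}$ with
\[
\#\calC_i-\#\calC_{i+P}<P,\qquad\int_{Q\cap\tilde U_{i+P}\setminus\tilde U_i}W(\tilde H)\le\bar E:=\frac{(1+\delta)E'}{(1-\delta)m_2}.
\]
In one step of this block, say from $\calC_{j_*}$ to $\calC_{j_*+1}$, no merging occurs.

Let $\mathcal D$ be the family of discs in $\calC_{j_*}$ that meet $\supp\zeta$. The discs of $\calC_{i+P}$ containing them lie in $Q'$, and $\tilde\mu(B)\in b\langle S\rangle$ for $B\in\mathcal D$. Call $B\in\mathcal D$ \emph{regular} if it contains a disc $B'\in\calC_i$ that is free until $i+P$. In that case $\tilde\mu(B)=\tilde\mu(B')$, and \eqref{eq:fat} on the annuli $e^TB'\setminus B'$ gives
\begin{equation}\label{eq:reg}
(1-\delta)T\sum_{B\text{ regular}}\Psi(\tilde\mu(B))\le\bar E .
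\end{equation}
Fewer than $2P$ discs of $\mathcal D$ are not regular. Each of them is free until $j_*+1$, so \eqref{eq:thin} gives $|\tilde\mu(B)|\le C\bar E^{1/2}$.

{\it Step 3: Conclusion.} On the neutral discs and on the discs $B\in\mathcal D$, replace $\zeta$ by its value at the centre $p_B$. By (P1) the total error is at most $C(R/\ell)bN\le b$. After this replacement the neutral discs contribute nothing. Since $\zeta(p_B)\cdot\tilde\mu(B)\le\Psi(\tilde\mu(B))/b$, estimate \eqref{eq:reg} and Young's inequality give
\[
\int\zeta\cdot\mu\le\frac{\bar E}{(1-\delta)Tb}+C\bar E^{1/2}+b\le\frac{(1+\delta)\bar E}{(1-\delta)Tb}+Cb .
\]
As $Tm_2\ge(1-3\delta)\Lambda$, the lemma follows for small $\delta$.
\end{proof}

\subsection{Energy in terms of the local thickness}
From now on, $\theta=1$ if $c_0\ge1$, and $\theta$ is as in Lemma~\ref{lem:basic}(c) otherwise.

\begin{Lemma}\label{lem:local}
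Consider a planar film with $c_0\ge1$, or an admissible configuration with $n=1$ under \eqref{eq:hyp}. If $Q_\ell\subset\hat\Omega_h$, then
\[
\calE(Q_\ell):=E(Q_\ell)+c_0b^2N(Q_\ell)\ge c\min\{e_0^2\ell^2,\tau\ell\}.
\]
\end{Lemma}
\begin{proof}
It suffices to prove the bound with $\tau$ replaced by each of its three summands. For $e_0^2r_0$ this is Lemma~\ref{lem:basic}(a). For $c_0e_0b$ it follows from (b) if $\ell\ge4r_0$, and from (a) otherwise. If $\Lambda$ is at most a given constant, the logarithmic summand is at most $Ce_0^2r_0$. So let $\Lambda$ be large. We claim that
\begin{equation}\label{eq:claim}
\calE(Q_\ell)\ge ce_0^2\ell^2\qquad\text{if }z:=e_0\ell/b\le\Lambda .
\end{equation}
This suffices, because for $z>\Lambda$ we can apply it to $\lfloor z/\Lambda\rfloor$ disjoint squares of half-width $b\Lambda/e_0$.

To prove \eqref{eq:claim}, we may assume $\calE(Q_\ell)\le b^2z^2$ and, by (a), $\theta\ell\ge4r_0$. Then
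\[
N(Q_{\theta\ell})\le C(z+z^2),
\]
either because $c_0\ge1$ or by (c). We distinguish three cases, with a small constant $z_0$ and a large constant $z_1$.

{\it Case 1: $z\le z_0$.} Then $N(Q_{\theta\ell})=0$, and (b) gives \eqref{eq:claim}.

{\it Case 2: $z\ge z_1$.} Lemma~\ref{lem:balls} applies in $Q_{\theta\ell}$, with $\eps=1$, a fixed $M$, and $\zeta$ obtained from the rescaled $\varphi_0$. Write $E=E(Q_{\theta\ell})\le b^2\Lambda^2$. Together with \eqref{eq:dual} we obtain
\[
e_0\ell\le C\Big(E^{1/2}+\frac E{b\Lambda}+b\Big)\le C(E^{1/2}+b).
\]
For large $z_1$ the last term can be absorbed.

{\it Case 3: $z_0<z<z_1$.} Apply Case 1 to the concentric square of half-width $z_0b/e_0$.
\end{proof}

Define the \emph{local thickness}
\[
g(x)=\min_{x_1'\in[0,1]}\big(h(x')+|x_1-x_1'|\big),
\]
where $x'$ is $x$ with its first coordinate replaced by $x_1'$. Then $0\le g\le h$, and $g$ is $1$-Lipschitz in $x_1$. For $n=1$ we have $Q_{g(x)/2}(x)\subset\hat\Omega_h$ whenever $g(x)>0$.

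\begin{Prop}\label{prop:lb}
Every admissible configuration satisfies
\[
\calE\ge c\int_{(0,1)^n}\min\{e_0^2g,\tau\}\dd x .
\]
\end{Prop}
\begin{proof}
{\it Step 1: Planar films.} In the setting of Lemma~\ref{lem:local},
\[
\frac{\calE(Q_{g(x)/2}(x))}{g(x)}\ge c\min\{e_0^2g(x),\tau\}\qquad\text{if }g(x)>0 .
\]
If $|x-x'|<g(x)/2$, then $|x-x'|<g(x')$ and $g(x)>\frac23g(x')$. Thus, for fixed $x'$, the integral of $1/g(x)$ over all such $x$ is at most $3$. By Fubini's theorem,
\begin{equation}\label{eq:planar}
\int_{\Omega_h}W(H)+c_0b^2k\ge c\int_0^1\min\{e_0^2g,\tau\}\dd x .
\end{equation}
This settles $n=1$. From now on let $n=2$, so that $c_0\ge1$, and put $\rho=\kappa r_0$ and $\calN=\calN(\sigma)$.

{\it Step 2: Decomposition of the loops.} Cut each loop of length at least $\rho$ into arcs with lengths in $[\rho/2,\rho]$. Call the other loops short. An arc or short loop that is not contained in the $r_0$-neighbourhood of $\Omega_h$ has distance at least $(1-\kappa)r_0$ from $\Omega_h$. It does not contribute to $\curl H$, and we call it \emph{remote}. The other arcs and short loops have total length at most $\calN$.

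Assign each short loop that is not remote to a cube that it meets, in a grid of side $\rho$. Within each cube, group these loops into bundles of total length in $[\rho,2\rho]$ and one remainder of total length less than $\rho$.

A loop of length $l$ in a remainder bounds a cone of area at most $l^2$ with vertex on the loop. Mollifying this cone, we write the contribution of the loop to $\sigma*J_{r_0}$ as the curl of a field bounded by $Cbl^2r_0^{-3}$. That field is supported in $\{y\ge\kappa r_0\}$ and within distance $2r_0$ of the cube. For a remainder of total length $l'$, the sum of these fields therefore has squared $L^2$-norm at most $Cb^2l'$. By bounded overlap, the sum $G$ over all remainders satisfies $\|G\|_{L^2}^2\le Cb^2\calN$.

Let $H'=H-G$, and let $\sigma'$ be $\sigma$ without the remainders. Then $\curl H'=\sigma'*J_{r_0}$ in $\hat\Omega_h$ and $\int_{\Omega_h}|H'_{\rm sym}|^2\le C\calE$. The bundles and the non-remote arcs form at most $2\calN/\rho$ pieces. Each piece has length at most $2\rho$, and its $r_0$-neighbourhood lies in some ball $B_{2r_0}(q_j)$.

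{\it Step 3: Slicing.} In the plane $\{x_2=t\}$ consider the profile $h(\cdot,t)$ and the field $(H'_{ij})_{i,j\in\{1,3\}}$. As points take the projections of those $q_j$ that have distance less than $2r_0$ from the plane. Their number $k(t)$ satisfies $\int k(t)\dd t\le C\calN$.

For almost every $t$, the curl of the sliced field consists, up to sign, of the first and third components of $(\sigma'*J_{r_0})\bfe_2$. This gives (P1). Let $B$ be a disc as in (P2). Then $\partial B$ meets none of the translates $\Gamma_i+z$, $|z|<(1-\kappa)r_0$, of the loops of $\sigma'$. The linking number of $\Gamma_i+z$ with $\partial B$ is therefore an integer $n_i$ independent of $z$. The flux of $\sigma'*J_{r_0}$ through $B$ equals $b\sum_in_i\xi^i\in b\Z^3$.

So almost every slice is a planar film for the set $\{\pm\bfe_1,\pm\bfe_2\}$. Integrating \eqref{eq:planar} in $t$ completes the proof.
\end{proof}

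Where the local thickness is small, the film has little volume. Indeed, if $g(x)\le t$, then the minimizing $x_1'$ in the definition of $g$ satisfies $|x_1-x_1'|\le t$. Hence $h(x)-g(x)$ is at most the integral of $(|\partial_1h|-1)_+$ over the segment of length $2t$ in direction $\bfe_1$ centred at $x$, with $h$ extended by zero. Since $(|p|-1)_+\le\sqrt{1+|p|^2}-1$, integration gives
\begin{equation}\label{eq:thinpart}
\int_{\{g\le t\}}h\le\int\min\{g,t\}+2t\Sigma\qquad\text{for all }t>0 .
\end{equation}

\subsection{Proof of the lower bound in Theorem~\ref{thm:scaling}}\label{sec:lb1}
Let $(h,H,\sigma)\in\calA$ and $F=\gamma\Sigma+\calE$. Since $d\le\int|\nabla h|$, Jensen's inequality gives
\[
F\ge\gamma\big(\sqrt{1+d^2}-1\big)\ge c\gamma\min\{d,d^2\}.
\]
It remains to bound $F$ from below by the last minimum in $s$.

{\it Step 1: An interpolation inequality.} Let $0<t\le\tau/e_0^2$ and $\alpha=F/(e_0^2t)$. Proposition~\ref{prop:lb} gives
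\[
\int\min\{g,t\}\le CF/e_0^2,\qquad|\{g>t\}|\le C_3\alpha .
\]
Let $v=(h-d/(4C_3\alpha))_+$. Then $\int_{\{g>t\}}h\le d/4+\int v$ and $|\{v>0\}|\le4C_3\alpha$. For $f=\sqrt{1+|p|^2}-1$ we have $|p|\le f+\sqrt{2f}$. The inequalities of Sobolev and H\"older therefore give
\[
\int v\le C\alpha^{1/n}\int|\nabla v|\le C\alpha^{1/n}\big(\Sigma+\sqrt{\alpha\Sigma}\big).
\]
Together with \eqref{eq:thinpart}, this yields
\begin{equation}\label{eq:interp}
d\le C\Big(\frac F{e_0^2}+t\Sigma+\alpha^{1/n}\big(\Sigma+\sqrt{\alpha\Sigma}\big)\Big).
\end{equation}

{\it Step 2: Choice of $t$.} Let $t_0=(F/e_0^2)^{1/(n+1)}$.

If $t_0\le\tau/e_0^2$, take $t=t_0$. Then $\alpha=t_0^n$ and $\alpha^{1/n}\sqrt{\alpha\Sigma}=(t_0\Sigma\,F/e_0^2)^{1/2}$. Thus $d\le C(F/e_0^2+t_0F/\gamma)$, which implies
\[
F\ge ce_0^2d\qquad\text{or}\qquad F^{n+2}\ge ce_0^2(\gamma d)^{n+1}.
\]

If $t_0>\tau/e_0^2$, take $t=\tau/e_0^2$. Then $\alpha=F/\tau$ and $t\le\alpha^{1/n}$. Thus $d\le C(F/e_0^2+(F/\tau)^{1/n}F/\hat\gamma)$, which implies
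\[
F\ge ce_0^2d\qquad\text{or}\qquad F^{n+1}\ge c\tau(\hat\gamma d)^n .
\]
In all cases $F\ge cs$.\qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:sharp}}\label{sec:lb2}
Let $(h,H,\sigma)\in\calA$ with $F=\gamma\Sigma+\calE\le2m_*$. It suffices to construct $\tilde h$, because $m_*\le\calG(\tilde h)$ then gives the lower bound. Let $\delta>0$ be small in terms of $\eps$.

{\it Step 1: Sharp energy of a large square.} We claim that there is $M_1\geq 1$, depending on $\delta$, such that for $\ell=M_1b\Lambda/e_0$ and large $\Lambda$, every $Q_\ell\subset\hat\Omega_h$ satisfies
\begin{equation}\label{eq:sharplocal}
E(Q_\ell)+b^2N(Q_\ell)\ge(1-C\delta)\,2\ell\tau_* .
\end{equation}
We may assume that the left-hand side is at most $2\ell\tau_*=2KM_1b^2\Lambda^2$, and that the square is centred at $0$. Choose first $\chi$ and then $\psi$ in $C_c^\infty(-1,1)$ with
\[
0\le\chi\le1,\quad\int\chi\ge2(1-\delta),\qquad\psi'(0)=1,\quad-\delta\le\psi'\le1,\quad\|\psi\|_\infty\|\chi'\|_\infty\le\delta .
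\]
For $\lambda>0$ let $\zeta=\nabla^\perp\big(-\lambda\ell\chi(x/\ell)\psi(y/\ell)\big)$. By the definition of $K$ and \eqref{eq:lattice},
\[
\zeta\cdot\xi\le\lambda\big((\xi_1)_++2\delta|\xi|\big)\le\lambda(K^{-1}+C\delta)\Psi(\xi)\qquad\text{for all }\xi\in\langle S\rangle .
\]
Take $\lambda=(K^{-1}+C\delta)^{-1}$. Then \eqref{eq:dual} and Lemma~\ref{lem:balls} give
\[
2\lambda(1-\delta)e_0\ell\le C(\delta)E(Q_\ell)^{1/2}+(1+\delta)\frac{E(Q_\ell)}{b\Lambda}+M'b ,
\]
where $C(\delta)$ does not depend on $M_1$. The first term on the right is at most $C(\delta)\sqrt{2K/M_1}\,e_0\ell$, hence at most $\delta e_0\ell$ for large $M_1$. With $M_1$ fixed, the last term is at most $\delta e_0\ell$ for large $\Lambda$. This proves \eqref{eq:sharplocal}.

{\it Step 2: The thick part of the film.} Let $t=2\ell/\theta$ and $A=\{g>t\}$. For $x\in A$ we have $Q_{\ell/\theta}(x)\subset\hat\Omega_h$. We integrate \eqref{eq:sharplocal} over the centres $x\in A$. If $c_0\ge1$, Fubini's theorem gives
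\begin{equation}\label{eq:thick}
\calE\ge(1-C\delta)\tau_*|A| .
\end{equation}
If $c_0<1$, then Lemma~\ref{lem:basic}(c), Young's inequality and $b\Lambda\le e_0\ell$ give
\[
b^2N(Q_\ell(x))\le C\Lambda^{-1}\big(E(Q_{\ell/\theta}(x))+\ell\tau_*\big).
\]
So \eqref{eq:thick} holds in this case as well, for large $\Lambda$.

{\it Step 3: The thin part of the film.} If $\tau_*\le\eps m_*$, then $\calG(h)\le F+\eps m_*$, and we take $\tilde h=h$. So assume $m_*<\tau_*/\eps$, and set
\[
m_0=\big(\tau_*d\min\{\gamma,\sqrt{\gamma\tau_*}\}\big)^{1/2}.
\]
If $m_0\le\tau_*$, then \eqref{eq:pyr} with $L=m_0/\tau_*$ shows $m_*\le Cm_0$. If $m_0>\tau_*$, then $m_*<m_0/\eps$. In both cases $F\le Cm_0/\eps$.

Since $t$ is a fixed multiple of $\tau_*/e_0^2$ and $\tau_*\le K\tau$, estimate \eqref{eq:thinpart} and Proposition~\ref{prop:lb} yield
\[
\int_{(0,1)\setminus A}h\le C(\delta)\frac F{e_0^2}\Big(1+\frac{\tau_*}\gamma\Big)\le\frac{C(\delta)}\eps\sqrt{d_*d}\le\delta^2d,
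\]
provided that $d/d_*$ is large enough. In particular $|A|>0$.

{\it Step 4: Conclusion.} Let $v=(h-\delta d/|A|)_+$. By Step 3,
\[
|\{v>0\}|\le(1+\delta)|A|,\qquad\int v\ge(1-2\delta)d .
\]
The profile $\tilde h=\alpha v$ with $\alpha=d/\int v\in[1,(1-2\delta)^{-1}]$ is admissible, and $\|h-\tilde h\|_{L^1}\le4\delta d$. Moreover $\Sigma(\tilde h)\le\alpha^2\Sigma(v)\le\alpha^2\Sigma(h)$. With \eqref{eq:thick} we conclude that
\[
\calG(\tilde h)\le(1+C\delta)F\le F+\eps m_*
\]
for small $\delta$.\qed

\begin{thebibliography}{99}
\bibitem{Sem} Seminar abstract on a Lauteri--Luckhaus-type energy for semi-coherent interfaces, DIMAI, Universit\`a di Firenze, \texttt{events.dimai.unifi.it/news/api/303/summary}.
\end{thebibliography}

\end{document}
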